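\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Cr}{cr}
\DeclareMathOperator{\cone}{pos}
\DeclareMathOperator{\rank}{rank}

\title{Exact crossing numbers of complete and multipartite complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the crossing numbers in $\mathbb R^{2d}$ of two families of $d$-dimensional complexes, for every $d$. We prove the higher-dimensional Harary--Hill formula for the $d$-skeleton of a simplex with at most $2d+6$ vertices, and the higher-dimensional Zarankiewicz formula for complete $(d+1)$-partite complexes in which all parts but one have at most six vertices. As a consequence, the lower bounds of Hubard, Ndiaye and Sol\'e-Pi on crossing constants improve by a factor of $3/2$ for complete complexes and by a factor exponential in $d$ for multipartite complexes.

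The lower bounds hold even if one counts only pairs of disjoint faces that cross an odd number of times. The two formulas remain open for larger complexes.
\end{abstract}

\section{Introduction}

The van Kampen--Flores theorem exhibits $d$-dimensional complexes that cannot be drawn in $\mathbb R^{2d}$ without a crossing. It is much harder to say how many crossings are needed. Hubard, Ndiaye and Sol\'e-Pi~\cite{HNS} studied this problem for complete and complete multipartite complexes. They gave drawings that are plausibly optimal, and lower bounds obtained by counting van Kampen--Flores subcomplexes. In this paper we go beyond that counting argument in every dimension.

A \emph{drawing} of a $d$-dimensional complex $X$ is a generic piecewise linear map $f\colon X\to\mathbb R^{2d}$, and $\Cr(X)$ is the least number of double points of a drawing. Three variants will appear:
\begin{itemize}
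\item $\Cr_{\mathbb S^{2d}}(X)$, where the drawing is on $\mathbb S^{2d}$ and its faces are geodesic simplices,
\item $\Cr_\iota(X)$, where one counts pairs of vertex-disjoint $d$-faces whose images meet,
\item and $\Cr_2(X)$, where one counts only the \emph{odd pairs}, those pairs of vertex-disjoint $d$-faces that cross an odd number of times.
\end{itemize}
They satisfy
\[\Cr_2(X)\leq\Cr_\iota(X)\leq\Cr(X)\leq\Cr_{\mathbb S^{2d}}(X).\]
All our lower bounds are for $\Cr_2$ and all our upper bounds are for $\Cr_{\mathbb S^{2d}}$.

We use the notation of~\cite{HNS}. Thus $X(i)$ is the set of $i$-faces of $X$, the complex $\Delta^{n-1}_{(d)}$ is the $d$-skeleton of the simplex with $n$ vertices, $[n]$ is the complex consisting of $n$ points, and $*$ is the join. The \emph{pair crossing constant} of a sequence $\mathcal X=\{X_n\}$ of $d$-complexes is
\[B^\iota(\mathcal X):=\lim_{n\to\infty}\Cr_\iota(X_n)\frac{|X_n(d-1)|^{d+1}}{|X_n(d)|^{d+2}}.\]
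The limit exists for the sequences $\Delta_{(d)}:=\{\Delta^{n-1}_{(d)}\}$ and $[\infty]^{*(d+1)}:=\{[n]^{*(d+1)}\}$, see~\cite{HNS}. Finally, put
\[H_d(n):=\binom{\lfloor n/2\rfloor}{d+1}\binom{\lfloor(n-1)/2\rfloor}{d+1},\qquad Z(n):=\left\lfloor\frac n2\right\rfloor\left\lfloor\frac{n-1}2\right\rfloor.\]

\subsection{Crossing numbers of graphs}

The Harary--Hill conjecture $\Cr(K_n)=H_1(n)$ and the Zarankiewicz conjecture $\Cr(K_{m,n})=Z(m)Z(n)$ were recently proved by OpenAI~\cite{OA1,OA2}; see~\cite{Balko,Salazar} for expositions of the first proof. Earlier, Kleitman~\cite{Kleitman} had settled the second when $\min(m,n)\leq6$, and Streltsova and Wagner~\cite{SW} had settled the first for spherical drawings. Schaefer and \v{S}tefankovi\v{c}~\cite{SS} then showed that both formulas hold for $\Cr_2$, which for graphs is the independent odd crossing number.

These proofs for arbitrary drawings rest on the structure of the link of a vertex, which for a graph is a finite set of points. For $d\geq2$ the link has positive dimension, and a different argument is needed.

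\subsection{Complete complexes}

A geodesic drawing on the alternating moment curve shows that
\begin{equation}\label{eq:upper}
\Cr_{\mathbb S^{2d}}(\Delta^{n-1}_{(d)})\leq H_d(n)
\end{equation}
for all $n$ and $d$, and equality would follow from the Linhart--Eckhoff--Welzl conjecture~\cite[Section 4.1]{HNS}. It is also conjectured in~\cite{HNS} that antipodal drawings, whose least crossing number is asymptotic to $H_d(n)$, are optimal among all drawings. This suggests the following exact form of the generalized Harary--Hill conjecture.

\begin{conjecture}\label{conj:hill}
For all $d\geq1$ and all $n$, we have $\Cr(\Delta^{n-1}_{(d)})=H_d(n)$.
\end{conjecture}

Counting van Kampen--Flores subcomplexes proves this for $n\leq2d+4$. For $n=2d+5$ it gives $(d+2)(2d+5)/3$, which for large $d$ is only about two thirds of the conjectured value. Our first result closes this gap.

\begin{theorem}\label{thm:complete}
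Let $d\geq1$ and $n\leq2d+6$. Then
\[\Cr_2(\Delta^{n-1}_{(d)})=\Cr(\Delta^{n-1}_{(d)})=\Cr_{\mathbb S^{2d}}(\Delta^{n-1}_{(d)})=H_d(n).\]
In particular, $\Cr(\Delta^{2d+4}_{(d)})=(d+2)^2$ and $\Cr(\Delta^{2d+5}_{(d)})=(d+2)\binom{d+3}2$.
\end{theorem}

For instance, the complete $2$-complexes on $9$ and $10$ vertices need exactly $16$ and $40$ crossings in $\mathbb R^4$.

\medskip
\noindent\textbf{\em Remark:} By Gale duality, the spherical case with $n=2k+1=2d+5$ says that $2k+1$ vectors in general position in $\mathbb R^4$ span at least $k^2$ halving hyperplanes. For vectors in an open half-space, this follows from a theorem of Welzl~\cite{Welzl}, whose proof uses the Generalized Lower Bound Theorem for polytopes.

\medskip
The same method improves the asymptotic lower bound of~\cite[Theorem 6]{HNS}, which is the bound below without the factor $3/2$.

\begin{corollary}\label{cor:complete}
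For every $d\geq1$,
\[B^\iota(\Delta_{(d)})\geq\frac32\cdot\frac{(d+1)^{d+2}\,d!}{(2d+3)!}.\]
\end{corollary}

\subsection{Multipartite complexes}

The analogue of the Zarankiewicz conjecture is that $[n_0]*\cdots*[n_d]$ has crossing number $Z(n_0)\cdots Z(n_d)$. We extend Kleitman's theorem to all dimensions.

\begin{theorem}\label{thm:partite}
Let $d\geq1$ and $X=[n_0]*[n_1]*\cdots*[n_d]$, where $n_0$ is arbitrary and $n_1,\ldots,n_d\leq6$. Then
\[\Cr_2(X)=\Cr(X)=\Cr_{\mathbb S^{2d}}(X)=\prod_{i=0}^dZ(n_i).\]
\end{theorem}

Thus $\Cr([5]^{*(d+1)})=4^{d+1}$, whereas counting subcomplexes gives only $(10/3)^{d+1}$. It is shown in~\cite[Corollary 7]{HNS} that $B^\iota([\infty]^{*(d+1)})$ lies between $\big(\frac{d+1}6\big)^{d+1}$ and $\big(\frac{d+1}4\big)^{d+1}$. We improve the lower bound exponentially.

\begin{corollary}\label{cor:partite}
For every $d\geq1$,
\[B^\iota([\infty]^{*(d+1)})\geq\frac54\left(\frac{d+1}5\right)^{d+1}.\]
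\end{corollary}

\noindent\textbf{\em Remark:} The bounds of~\cite{HNS} can also be improved by joining $K_{n,n}$ with van Kampen--Flores complexes and applying the results of~\cite{SS}. For complete complexes this gains a factor $\frac{(2d+1)(2d+3)}{4d(d+1)}$, which is less than $3/2$ for every $d\geq2$ and tends to $1$. For multipartite complexes it gains only the constant factor $9/4$. That is weaker than Corollary~\ref{cor:partite} for every $d\geq3$, and slightly stronger for $d=2$.

\subsection{The method and its limits}

We bound the number of odd pairs by the rank of a bilinear form to which each pair contributes a term of rank one. This idea, the word \emph{detector}, and the rank inequality in Lemma~\ref{lem:ranksum} come from~\cite{OA2}. Schaefer and \v{S}tefankovi\v{c}~\cite{SS} carried the method to a field of rational functions of characteristic two, and the case $k=2$ of Proposition~\ref{prop:complete} is a case of their detector theorem. Anisotropy over such fields goes back to Papadakis and Petrotou~\cite{PP}. Its relation to the van Kampen obstruction was established by Adiprasito and Hakavuori~\cite{AH}, and Lemma~\ref{lem:square} is an identity of their kind.

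There are two new ingredients. For complete complexes the relevant form is not anisotropic, and we exclude its isotropic vectors from the kernel by a second comparison of coefficients. For multipartite complexes we construct a detector on five points that \emph{is} anisotropic, and so can be multiplied with itself any number of times.

To describe the latter, let $K$ be a field of rational functions over $\mathbb F_2$. An \emph{anisotropic system on $m$ points} is a $K$-linear space $V$ of $m\times m$ matrices with zero diagonal such that $GH$ has zero diagonal for all $G,H\in V$, and
\[Q(G):=\sum_{a<b}G_{ab}G_{ba}\neq0\qquad\text{for all nonzero }G\in V.\]

\begin{proposition}\label{prop:five}
There is an anisotropic system of dimension $4$ on $5$ points.
\end{proposition}

We do not settle Conjecture~\ref{conj:hill} for $d\geq2$ and $n\geq2d+7$. The gap between the bounds on $B^\iota(\Delta_{(d)})$ is still of order $\sqrt d$, and for $B^\iota([\infty]^{*(d+1)})$ it is still exponential. By the proofs below, a positive answer to the next question would close both gaps in every dimension.

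\begin{question}
Are there anisotropic systems of dimension $(\frac14-o(1))m^2$ on $m$ points?
\end{question}

\section{Detectors}

\subsection{Cycles and odd functions}

For a complex $Y$ of dimension $d\geq0$, let $E(Y)$ be the set of ordered pairs $e=(\sigma,\tau)$ of vertex-disjoint $d$-faces, and write $\bar e=(\tau,\sigma)$. Note that $E(Y*Y')=E(Y)\times E(Y')$. For a drawing $f$, let $I_f(\sigma,\tau)\in\mathbb F_2$ be the parity of $|f(\sigma)\cap f(\tau)|$.

Let $K$ be a field of characteristic two. We extend a function $z\colon E(Y)\to K$ by zero to all pairs of $d$-faces. We call it a \emph{cycle} if $z(\cdot,\tau)$ and $z(\sigma,\cdot)$ are reduced simplicial $d$-cycles for all $\sigma$ and $\tau$. A cycle on $E([n])$ is a matrix with zero diagonal whose rows and columns sum to zero. The product of cycles on $E(Y)$ and $E(Y')$ is a cycle on $E(Y*Y')$.

We first record a way of drawing joins. It is a spherical version of a product construction recalled in~\cite[Section 1.2]{HNS}.

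\begin{lemma}\label{lem:join}
Let $X=Y_1*\cdots*Y_m$ have dimension $d\geq1$, and let $d_i=\dim Y_i$. Represent the vertices of $Y_i$ by vectors of $\mathbb R^{2d_i+2}$ which, together with one more vector $p_i$, are in linear general position. Let $N_i$ be the number of $(\sigma,\tau)\in E(Y_i)$ with $p_i\in\cone(\sigma)-\cone(\tau)$, where $\cone$ is the positive cone. Then $X$ has a geodesic drawing on $\mathbb S^{2d}$ with $N_1\cdots N_m$ crossings.
\end{lemma}

\begin{proof}
Place all the vectors in the direct sum $\mathbb R^{2d+2}$ and project along $p=(p_1,\ldots,p_m)$ to $\mathbb R^{2d+1}$. For $(\sigma,\tau)\in E(X)$, the vectors of $\sigma\cup\tau$ form a basis in which all coordinates of $p$ are nonzero. These coordinates give the unique linear dependency among the projected vectors. Hence the two spherical simplices cross exactly when $p$ or $-p$ lies in $\cone(\sigma)-\cone(\tau)$, which happens for $N_1\cdots N_m$ unordered pairs. A small generic perturbation preserves the signs of these dependencies, and afterwards faces that share a vertex meet only in their common face.
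\end{proof}

Call a join of complexes of the form $\Delta^{2j+2}_{(j)}$, $j\geq0$, a \emph{Kuratowski complex}. The factor with $j=0$ is $[3]$. The following facts are classical~\cite{vanKampen,Flores,Grunbaum}.

\begin{lemma}\label{lem:vk}
Let $f$ be a drawing of a complex $X$ of dimension $d\geq1$.\\
1) Every cycle $z$ satisfies $\sum_{e\in E(X)}I_f(e)z(e)=0$.\\
2) If $X$ is a Kuratowski complex, then $f$ has an odd number of odd pairs.
\end{lemma}

\begin{proof}
For a small generic vector $p$, the parities of $|f(\sigma)\cap(f(\tau)+p)|$ extend $I_f$ to all pairs of $d$-faces. This pairing vanishes on products of two mod $2$ cycles, since two $d$-cycles in general position in $\mathbb R^{2d}$ meet evenly. As $z$ is a linear combination of such products, 1) follows.

For 2) we use van Kampen's invariance theorem~\cite{vanKampen}: if $z$ is a cycle with $z(e)=z(\bar e)$ for all $e$, then the sum of $I_f(e)z(e)$ over unordered pairs does not depend on $f$. On a Kuratowski complex the constant function $1$ is a cycle, because the $d$-faces disjoint from a given one form a join of boundaries of simplices. So one drawing suffices. Represent each factor by $2j+3$ vectors that span $\mathbb R^{2j+2}$ and sum to zero. A generic vector is a combination of them with $j+1$ positive and $j+1$ negative coefficients in exactly one way, obtained by subtracting the median coefficient. Lemma~\ref{lem:join} now gives a drawing with one crossing.
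\end{proof}

We say that a function $J\colon E(Y)\to\mathbb F_2$ is \emph{odd} if
\begin{itemize}
\item[(O1)] $\sum_eJ(e)\big(z(e)+z(\bar e)\big)=0$ for every cycle $z$, and
\item[(O2)] $\sum_{e\in E(W)}J(e)=1$ for every Kuratowski subcomplex $W\subseteq Y$ with $\dim W=\dim Y$.
\end{itemize}
Consider a finite-dimensional $K$-vector space $V$, a linear map that assigns to each $G\in V$ a function $e\mapsto G(e)$ on $E(Y)$, and weights $c(e)=c(\bar e)\in K$. For any $J\colon E(Y)\to\mathbb F_2$, define a bilinear form on $V$ by
\[\Phi_J(G,H):=\sum_{e\in E(Y)}J(e)\,c(e)\,G(e)\,H(\bar e).\]
Its rank is at most the size of the support of $J$. We call these data a \emph{detector} for $Y$, of dimension $\dim V$, if
\begin{itemize}
\item[(D1)] $e\mapsto c(e)G(e)H(\bar e)$ is a cycle for all $G,H\in V$, and
\item[(D2)] $\Phi_J$ is nondegenerate for every odd $J$.
\end{itemize}
Conditions (D1) and (O1) imply that $\Phi_J$ is symmetric when $J$ is odd. In characteristic two this gives
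\begin{equation}\label{eq:additive}
\Phi_J\Big(\sum_ig_iG_i,\sum_ig_iG_i\Big)=\sum_ig_i^2\,\Phi_J(G_i,G_i)\qquad(g_i\in K,\ G_i\in V).
\end{equation}

\begin{proposition}\label{prop:detector}
Suppose that $Y$ has a detector of dimension $N$.\\
1) If $\dim Y\geq1$, then $\Cr_2(Y)\geq N$.\\
2) For every $n$, we have $\Cr_2([n]*Y)\geq Z(n)N$.
\end{proposition}

\begin{proof}[Proof of part 1)]
Given a drawing of $Y$, choose one ordering of each odd pair, and let $J$ be the indicator function of the chosen ordered pairs. By Lemma~\ref{lem:vk}, $J$ is odd. Hence $N=\rank\Phi_J$ is at most the number of odd pairs.
\end{proof}

We will pass from odd to even numbers of vertices in the usual way. If $S$ is a set of $m$ vertices of $X$, and every element of $E(X)$ uses exactly $j<m$ of them, then
\begin{equation}\label{eq:delete}
\Cr_2(X)\geq\frac1{m-j}\sum_{v\in S}\Cr_2(X-v).
\end{equation}
We will also use the identity $Z(m)=\frac m{m-2}Z(m-1)$, valid for even $m\geq4$.

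\subsection{Joining with a discrete set}

The next inequality is proved over $\mathbb R$ in~\cite{OA2}. We need it in characteristic two. The proof below follows the polynomial argument of~\cite{OA1,SS}.

\begin{lemma}\label{lem:ranksum}
Let $n=2k+1$, and let $P_1,\ldots,P_n,R_1,\ldots,R_n$ be bilinear forms on an $N$-dimensional $K$-vector space $V$. If $P_u+R_u$ is nondegenerate for every $u$, then
\[\sum_{u\neq v}\rank(P_u+R_v)\geq2k^2N,\]
where the sum is over ordered pairs.
\end{lemma}

\begin{proof}
Enlarging $K$ if necessary, choose distinct $t_1,\ldots,t_n\in K$. Put $\omega_u=\prod_{v\neq u}(t_u+t_v)^{-1}$ and $M_{uv}=P_u+R_v$. By Lagrange interpolation, $\sum_u\omega_up(t_u)=0$ whenever $\deg p\leq2k-1$. Therefore, if $G(x,y)$ and $H(x,y)$ are $V$-valued polynomials whose degrees in each variable add up to at most $2k-1$, then
\begin{equation}\label{eq:lagrange}
\sum_{u,v}\omega_u\omega_v\,M_{uv}\big(G(t_u,t_v),H(t_u,t_v)\big)=0.
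\end{equation}
Indeed, the terms with $P_u$ vanish on summing over $v$, and those with $R_v$ vanish on summing over $u$.

Let $\mathcal G$ be the space of $V$-valued polynomials of degree less than $k$ in each variable. It has dimension $k^2N$. We claim that if $G\in\mathcal G$ satisfies $M_{uv}(G(t_u,t_v),\cdot)=0$ for all $u\neq v$, then $G=0$. Fix $u$ and $h\in V$, and factor $\prod_{v\neq u}(x+t_v)=p(x)p'(x)$ with $\deg p=\deg p'=k$. For $H=p(x)p'(y)h$, only the term indexed by $(u,u)$ can survive in~\eqref{eq:lagrange}. Thus $M_{uu}(G(t_u,t_u),h)=0$ for all $h$, and $G(t_u,t_u)=0$. The polynomial $G(x,x)$ has degree at most $2k-2$ and $2k+1$ zeros, so $G=(x+y)G'$. Since $G'$ satisfies the same hypothesis, the claim follows by induction on the degree. The same holds with $G$ in the second argument of $M_{uv}$.

Now consider the form $\beta=\bigoplus_{u\neq v}\omega_u\omega_v(t_u+t_v)M_{uv}$ on $\bigoplus_{u\neq v}V$. By the claim, evaluation at the points $(t_u,t_v)$ embeds $\mathcal G$ in the quotients of this space by the left and by the right kernel of $\beta$. These quotients have dimension $\rank\beta$ and are in perfect duality. The two copies of $\mathcal G$ are orthogonal, by~\eqref{eq:lagrange} with $H\in(x+y)\mathcal G$. Hence $\rank\beta\geq2k^2N$.
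\end{proof}

\begin{proof}[Proof of part 2) of Proposition~\ref{prop:detector}]
The statement is trivial for $n\leq2$. By~\eqref{eq:delete}, we may assume that $n=2k+1\geq3$. Fix a drawing $f$ of $[n]*Y$. For distinct $u,v\in[n]$, define a function on $E(Y)$ and a form on $V$ by
\[I_{uv}(\sigma,\tau):=I_f(\{u\}\cup\sigma,\{v\}\cup\tau),\qquad M_{uv}:=\Phi_{I_{uv}}.\]
Note that $I_{vu}(e)=I_{uv}(\bar e)$. If $y$ is a cycle on $E([n])$, then (D1) and Lemma~\ref{lem:vk} give $\sum_{u\neq v}y(u,v)M_{uv}=0$. The cycles on $E([n])$ are defined by the vanishing of row and column sums. So by linear duality there are forms $P_u$ and $R_v$ with $M_{uv}=P_u+R_v$ for all $u\neq v$.

Given $u$, choose two other vertices $v,w\in[n]$ and put $J=I_{uv}+I_{wv}+I_{wu}$. Then $\Phi_J=P_u+R_u$. We check that $J$ is odd. The function $J(e)+J(\bar e)$ is the sum of $I_{ab}(e)$ over the six ordered pairs from $\{u,v,w\}$. The indicator function of these six pairs is a cycle on $E([n])$, so (O1) follows from part 1) of Lemma~\ref{lem:vk}. The sum in (O2) is the parity of the number of odd pairs in the Kuratowski complex $\{u,v,w\}*W$, so (O2) follows from part 2).

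Thus every $P_u+R_u$ is nondegenerate, and Lemma~\ref{lem:ranksum} gives $\sum_{u\neq v}\rank M_{uv}\geq2k^2N$. The sizes of the supports of the functions $I_{uv}$ add up to twice the number of odd pairs of $f$. Hence $f$ has at least $k^2N=Z(n)N$ odd pairs.
\end{proof}

\section{The complete complex}

The purpose of this section is to prove the following statement and deduce Theorem~\ref{thm:complete}.

\begin{proposition}\label{prop:complete}
For every $k\geq2$, the complex $Y=\Delta^{2k}_{(k-2)}$ has a detector of dimension $k^2$.
\end{proposition}

\subsection{The construction}

Put $n=2k+1$, so that the facets of $Y$ are the $(k-1)$-element subsets of $[n]$. Let $K=\mathbb F_2(t_1,\ldots,t_n)$, where the $t_a$ are independent variables. For $S\subseteq[n]$, write $S^c=[n]\setminus S$ and
\[t^S:=\prod_{a\in S}t_a,\qquad D(S):=\prod_{\{a,b\}\subseteq S}(t_a+t_b),\qquad p_S(x):=\prod_{a\in S}(x+t_a).\]
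The squarefree monomials $t^S$ form a basis of $K$ over its subfield of squares $K^2$. Expanding the Vandermonde determinant along its rows with odd exponents gives, for $|S|=2j+1$,
\begin{equation}\label{eq:laplace}
D(S)=\sum_{\rho\subseteq S,\ |\rho|=j}t^\rho\big(D(\rho)D(S\setminus\rho)\big)^2.
\end{equation}

Let $\mathcal P$ be the space of polynomials in $K[x]$ of degree less than $k$, and let $V$ be the $k^2$-dimensional space of bilinear forms on $\mathcal P$. For $e=(\sigma,\tau)\in E(Y)$, let $F_e$ be the set of three vertices outside $\sigma\cup\tau$, and define
\[G(e):=G(p_\sigma,p_\tau),\qquad c(e):=D(F_e).\]
We write $\bar G$ for the transpose of $G$, so that $\bar G(e)=G(\bar e)$.

To check (D1), fix a facet $\tau$ and a set $\rho$ of $k-2$ vertices disjoint from it, and let $F$ be the set of the four remaining vertices. For $a\in F$ and $e=(\rho\cup\{a\},\tau)$, both $G(e)$ and $H(\bar e)$ are values at $t_a$ of affine functions that do not depend on $a$. So the boundary condition at $(\rho,\tau)$ reads
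\[\sum_{a\in F}D(F\setminus\{a\})\,g(t_a)=0\]
for a polynomial $g$ of degree at most $2$. This holds because the sum is the determinant with rows $(1,t_a,t_a^2,g(t_a))$, $a\in F$. The condition in the second argument is the same.

\subsection{Nondegeneracy}

Fix an odd function $J$ and write $\Phi=\Phi_J$. Let $\ell_a$ be the linear functional $p\mapsto p(t_a)$ on $\mathcal P$.

\begin{lemma}\label{lem:quadratic}
A quadratic form on $\mathcal P$ that vanishes at $p_\sigma$ for every facet $\sigma$ is zero.
\end{lemma}

\begin{proof}
For $u<v\leq k+1$, let $\sigma_{uv}=[k+1]\setminus\{u,v\}$. Among the forms $\ell_a\ell_b$ with $a<b\leq k+1$, only $\ell_u\ell_v$ is nonzero at $p_{\sigma_{uv}}$. So evaluations at these $\binom{k+1}2$ points are linearly independent, and $\binom{k+1}2$ is the dimension of the space of quadratic forms.
\end{proof}

\begin{lemma}\label{lem:square}
For every $G\in V$,
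\[D([n])\,\Phi(G,G)=\sum_{|\sigma|=k-1}t^\sigma\big(D(\sigma)D(\sigma^c)\,G(p_\sigma,p_\sigma)\big)^2.\]
\end{lemma}

\begin{proof}
By~\eqref{eq:additive}, both sides are additive in $G$ and are multiplied by $g^2$ when $G$ is multiplied by $g$. So it suffices to check the identity on a spanning set. Any $k$ of the functionals $\ell_a$ form a basis of $\mathcal P^*$ and $n\geq2k$, so we may take $G=\ell_u\otimes\ell_v$ with $u\neq v$. Put $S=[n]\setminus\{u,v\}$ and
\[L:=(t_u+t_v)\,p_S(t_u)\,p_S(t_v)=D([n])/D(S).\]

For $e=(\sigma,\tau)$ we have $c(e)G(e)G(\bar e)=D(F_e)\,p_{\sigma\cup\tau}(t_u)\,p_{\sigma\cup\tau}(t_v)$. This equals $L$ if $\sigma\cup\tau\subseteq S$, and zero otherwise. The subcomplex induced on $S$ is the Kuratowski complex $\Delta^{2k-2}_{(k-2)}$. So (O2) gives $\Phi(G,G)=L$.

On the right-hand side, only the sets $\sigma\subseteq S$ contribute, and for them $D(\sigma^c)\,p_\sigma(t_u)\,p_\sigma(t_v)=L\,D(S\setminus\sigma)$. By~\eqref{eq:laplace}, the sum is $L^2D(S)=D([n])L$.
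\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:complete}]
It remains to prove (D2). Suppose that $\Phi$ has a nonzero kernel. Since $\Phi(\bar G,\bar H)=\Phi(H,G)=\Phi(G,H)$, the kernel is closed under transposition. It therefore contains a nonzero $G$ with $G=\bar G$: if a nonzero element is not symmetric, add its transpose to it.

We have $\Phi(G,G)=0$. By Lemma~\ref{lem:square} and the independence of the monomials $t^\sigma$ over $K^2$, it follows that $G(p_\sigma,p_\sigma)=0$ for every facet $\sigma$. By Lemma~\ref{lem:quadratic}, the form $G$ is alternating. Hence $G=\gamma+\bar\gamma$, where $\gamma\in V$ is the strictly upper triangular part of $G$ in any basis. The quadratic form $q(p):=\gamma(p,p)$ has polar form $G$.

We now use the equation $\Phi(G,\gamma)=0$. It says that
\[\Phi(\gamma,\gamma)=\Phi(\bar\gamma,\gamma)=\sum_eJ(e)\,D(F_e)\,\gamma(\bar e)^2.\]
Each $F_e$ has three elements, so by~\eqref{eq:laplace} every term on the right lies in $t_1K^2+\cdots+t_nK^2$. Thus $\Phi(\gamma,\gamma)=\sum_at_a\kappa_a^2$ for some $\kappa_1,\ldots,\kappa_n\in K$. Multiply this by $D([n])$, using Lemma~\ref{lem:square} on the left and~\eqref{eq:laplace} on the right:
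\[\sum_{|\sigma|=k-1}t^\sigma\big(D(\sigma)D(\sigma^c)\,q(p_\sigma)\big)^2=\sum_{a=1}^n\ \sum_{|\rho|=k}t_at^\rho\big(\kappa_aD(\rho)D(\rho^c)\big)^2.\]
If $a\notin\rho$, then $t_at^\rho$ is a squarefree monomial of degree $k+1$. If $a\in\rho$, then it equals $t_a^2t^{\rho\setminus\{a\}}$. Comparing the coefficients of $t^\sigma$ over $K^2$ and taking square roots, we obtain
\[D(\sigma)D(\sigma^c)\,q(p_\sigma)=\sum_{a\notin\sigma}t_a\kappa_a\,D(\sigma\cup\{a\})\,D(\sigma^c\setminus\{a\}).\]
Put $\omega_a=\prod_{b\neq a}(t_a+t_b)^{-1}$. For $a\notin\sigma$ we have
\[D(\sigma\cup\{a\})=D(\sigma)\,p_\sigma(t_a),\qquad D(\sigma^c\setminus\{a\})=D(\sigma^c)\,\omega_a\,p_\sigma(t_a),\]
while $p_\sigma(t_a)=0$ for $a\in\sigma$. Consequently,
\[q(p_\sigma)=\sum_{a=1}^nt_a\kappa_a\omega_a\,p_\sigma(t_a)^2\qquad\text{for every facet }\sigma.\]
The coefficients $t_a\kappa_a\omega_a$ do not depend on $\sigma$. By Lemma~\ref{lem:quadratic}, $q=\sum_at_a\kappa_a\omega_a\,\ell_a^2$. In characteristic two, such a quadratic form has polar form zero. Hence $G=0$, a contradiction.
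\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
The upper bound is~\eqref{eq:upper}. For $n\leq2d+2$ we have $H_d(n)=0$, and for $n=2d+3$ the lower bound is Lemma~\ref{lem:vk}. For $n=2d+5$, Propositions~\ref{prop:detector} and~\ref{prop:complete} with $k=d+2$ give $\Cr_2\geq(d+2)^2=H_d(2d+5)$. In the two remaining cases,~\eqref{eq:delete} gives the lower bounds
\[\frac{2d+4}2=H_d(2d+4)\qquad\text{and}\qquad\frac{2d+6}4\,(d+2)^2=H_d(2d+6).\qedhere\]
\end{proof}

\section{The multipartite complex}

\subsection{An anisotropic system on five points}

If $V$ is an anisotropic system, then the polar form of $Q$ is the trace of $GH$, which is zero. Hence $Q(\sum_jg_jG_j)=\sum_jg_j^2Q(G_j)$. Given the conditions on diagonals, anisotropy therefore means that the values of $Q$ on a basis are linearly independent over $K^2$.

\begin{proof}[Proof of Proposition~\ref{prop:five}]
Let $K=\mathbb F_2(\lambda,\mu,\nu)$. The matrix
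\[C=\begin{pmatrix}0&1&\lambda&1+\lambda\\1&0&1+\mu&\mu\\\nu&1+\nu&0&1\\1+\mu\nu&\mu+\nu+\mu\nu&1+\mu+\nu&0\end{pmatrix}\]
has zero row sums. Let $A$ and $A'$ be the symmetric $4\times4$ matrices with zero diagonal and the following entries:
\[\begin{array}{c|cccccc}
ij&12&13&14&23&24&34\\\hline
A_{ij}&1&\lambda&1+\lambda&1&1&1\\
A'_{ij}&1&\nu&1+\mu\nu&(1+\mu)(1+\nu)&\mu(\mu+\nu+\mu\nu)&1+\mu+\nu
\end{array}\]
Then $A_{ij}A'_{ij}=C_{ij}C_{ji}$ for all $i\neq j$. Both matrices satisfy the relation $A_{12}A_{34}+A_{13}A_{24}+A_{14}A_{23}=0$. For $A'$, this is the identity
\[(1+\mu\nu)(1+\mu)(1+\nu)=1+\mu+\nu+\mu\nu(\mu+\nu+\mu\nu).\]
So $A$ has rank two, and its kernel has the basis
\begin{equation}\label{eq:basis}
(A_{23},A_{13},A_{12},0),\qquad(A_{24},A_{14},0,A_{12}).
\end{equation}
Since $A_{12}=1$, the $2\times2$ minor of this basis in the coordinates $j,l$ is $A_{im}$, where $\{i,j,l,m\}=[4]$. The same statements hold for $A'$.

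For $i\in[4]$, consider the bilinear form
\[\theta_i(y,x):=\sum_{j\neq i}C_{ji}\,y_jx_j\qquad(y\in\ker A',\ x\in\ker A).\]
We have $\sum_i\theta_i=0$, because the rows of $C$ sum to zero. By the Cauchy--Binet formula, the determinant of $\theta_i$ in the bases above is
\[\sum_{m\neq i}\Big(\prod_{j\neq i,m}C_{ji}\Big)A_{im}A'_{im}=\Big(\prod_{j\neq i}C_{ji}\Big)\sum_{m\neq i}C_{im}=0.\]
Thus we can write $\theta_i(y,x)=\psi_i(y)\varphi_i(x)$ with linear functionals $\psi_i$ and $\varphi_i$.

Put $\alpha_{ij}=A_{ij}$ for $i<j$ and $\alpha_{ij}=1$ for $i>j$, and let $\alpha'_{ij}=C_{ji}/\alpha_{ji}$. Then
\[\alpha_{ij}\alpha_{ji}=A_{ij},\qquad\alpha'_{ij}\alpha'_{ji}=A'_{ij},\qquad\alpha_{ij}\alpha'_{ji}=C_{ij}.\]
To each $(x,y)\in\ker A\oplus\ker A'$ we assign the $5\times5$ matrix $G$ with zero diagonal and entries
\[G_{ij}=\alpha_{ij}x_i+\alpha'_{ij}y_j,\qquad G_{i5}=\psi_i(y),\qquad G_{5i}=\varphi_i(x)\qquad(i,j\in[4],\ i\neq j).\]
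If $H$ corresponds to $(\tilde x,\tilde y)$, then for distinct $i,j\in[4]$,
\begin{equation}\label{eq:product}
G_{ij}H_{ji}=A_{ij}\,x_i\tilde x_j+A'_{ij}\,y_j\tilde y_i+C_{ij}\,x_i\tilde y_i+C_{ji}\,y_j\tilde x_j.
\end{equation}
On summing over $j$, the first three terms vanish and the last gives $\theta_i(y,\tilde x)=G_{i5}H_{5i}$. So $(GH)_{ii}=0$ for $i\in[4]$. Also, $(GH)_{55}=\sum_i\theta_i(\tilde y,x)=0$.

Next, sum~\eqref{eq:product} over $i<j$ with $H=G$. The terms involving $C$ add up to $\sum_ix_iy_i\sum_jC_{ij}=0$, and $\sum_iG_{i5}G_{5i}=\sum_i\theta_i(y,x)=0$. Therefore
\[Q(G)=\sum_{i<j\leq4}A_{ij}x_ix_j+\sum_{i<j\leq4}A'_{ij}y_iy_j.\]
On the two vectors~\eqref{eq:basis}, the first sum takes the values $A_{12}A_{13}A_{23}$ and $A_{12}A_{14}A_{24}$, and similarly for $A'$. So the values of $Q$ on our four basis vectors are
\[q_1=\lambda,\qquad q_2=1+\lambda,\qquad q_3=\nu(1+\mu)(1+\nu),\qquad q_4=\mu(1+\mu\nu)(\mu+\nu+\mu\nu).\]
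Their span over $K^2$ contains
\[q_1+q_2=1,\qquad q_1=\lambda,\qquad q_4+\mu^2q_3=\mu^2+\mu\nu,\qquad q_3=\nu^2+\nu^2\mu+\mu\nu+\nu.\]
These four elements are independent over $K^2$, since each involves a squarefree monomial that the earlier ones do not: $1$, $\lambda$, $\mu\nu$ and $\nu$, respectively. Hence $Q(G)\neq0$ whenever $(x,y)\neq0$. In particular, the matrices $G$ form a space of dimension $4$.
\end{proof}

On three points, the $3\times3$ matrix with all off-diagonal entries equal to $1$ spans an anisotropic system of dimension $1$.

\subsection{Joins}

\begin{lemma}\label{lem:tensor}
Suppose that for each $i\in[d]$ there is an anisotropic system $V_i$ of dimension $N_i$ on $n_i$ points. Then $Y=[n_1]*\cdots*[n_d]$ has a detector of dimension $N_1\cdots N_d$.
\end{lemma}

\begin{proof}
Use disjoint sets of variables for the $d$ systems, and let $K$ be the field of rational functions in all of them. Choose a basis $G_{i,1},\ldots,G_{i,N_i}$ of $V_i$ and put $q_{i,j}=Q(G_{i,j})$. Let $V$ be the $K$-vector space with a basis $G_{\mathbf j}$ indexed by $\mathbf j\in[N_1]\times\cdots\times[N_d]$. For $e=((a_1,b_1),\ldots,(a_d,b_d))\in E(Y)$, set
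\[G_{\mathbf j}(e):=\prod_{i=1}^d(G_{i,j_i})_{a_ib_i},\qquad c(e):=1.\]
For $G,H\in V_i$, the function $(a,b)\mapsto G_{ab}H_{ba}$ is a cycle, since its row and column sums are the diagonal entries of $GH$ and $HG$. Products of cycles are cycles, so (D1) holds.

Let $J$ be odd. For $G=G_{i,j}$, the function $(a,b)\mapsto G_{ab}G_{ba}$ is symmetric with zero row sums, so it is a $1$-cycle of the complete graph on $[n_i]$. It is therefore a linear combination of triangles. Each triangle has three edges, so the coefficients of this combination add up to $\sum_{a<b}G_{ab}G_{ba}=q_{i,j}$. A choice of one triangle in each factor gives a Kuratowski subcomplex $[3]^{*d}$ of $Y$. Expanding the product and applying (O2), we get
\[\Phi_J(G_{\mathbf j},G_{\mathbf j})=\prod_{i=1}^dq_{i,j_i}.\]
These products are linearly independent over $K^2$. Indeed, their coefficient matrix in the basis of squarefree monomials is the Kronecker product of the coefficient matrices of the $d$ factors, each of which has independent rows. By~\eqref{eq:additive}, $\Phi_J(G,G)\neq0$ for every nonzero $G\in V$. This proves (D2).
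\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partite}]
For the upper bound, represent the vertex $a$ of $[n]$ by $\varepsilon_a(1,a)\in\mathbb R^2$, where $\varepsilon_a=(-1)^a$, and take $p=(0,1)$. Then $p\in\cone(a)-\cone(b)$ exactly when $\varepsilon_a=\varepsilon_b$ and $\varepsilon_a(a-b)>0$. The number of such ordered pairs is $\binom{\lfloor n/2\rfloor}2+\binom{\lceil n/2\rceil}2=Z(n)$. Lemma~\ref{lem:join} gives a geodesic drawing with $\prod_iZ(n_i)$ crossings.

For the lower bound, we may assume that every $n_i\geq3$, since otherwise the product is zero. If $n_1,\ldots,n_d\in\{3,5\}$, then there is an anisotropic system of dimension $Z(n_i)$ on $n_i$ points for each $i\geq1$. The bound then follows from Lemma~\ref{lem:tensor} and part 2) of Proposition~\ref{prop:detector}. Parts of size $4$ or $6$ are handled one at a time by~\eqref{eq:delete}.
\end{proof}

\section{The crossing constants}

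\begin{proof}[Proof of Corollary~\ref{cor:complete}]
Let $Y=\Delta^{2d+2}_{(d-1)}$ and $X_m=[m]*Y$. Propositions~\ref{prop:detector} and~\ref{prop:complete}, with $k=d+1$, give $\Cr_2(X_m)\geq Z(m)(d+1)^2$. The number of unordered pairs of disjoint $d$-faces of $X_m$ is
\[\frac{m(m-1)}2\,|E(Y)|=\frac{m(m-1)}2\cdot\frac{(2d+3)!}{6\,d!^2}.\]
So in every drawing of $X_m$, the proportion of these pairs that are odd is at least
\[\pi_m:=\frac{4Z(m)}{m(m-1)}\cdot\frac{3\,(d+1)!^2}{(2d+3)!}.\]

Take a drawing of $\Delta^{n-1}_{(d)}$ with $n\geq m+2d+3$, and map the vertices of $X_m$ into $[n]$ by a uniformly random injection. Each pair of disjoint $d$-faces of $X_m$ goes to a uniformly random such pair of $\Delta^{n-1}_{(d)}$. Hence
\[\Cr_2(\Delta^{n-1}_{(d)})\geq\frac{\pi_m}2\binom n{d+1}\binom{n-d-1}{d+1}.\]
Taking $m=n-2d-3$, we obtain $\Cr_2(\Delta^{n-1}_{(d)})\geq(\frac32-o(1))\,n^{2d+2}/(2d+3)!$. The result follows, since
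\[\binom nd^{d+1}\binom n{d+1}^{-d-2}\sim\frac{(d+1)^{d+2}\,d!}{n^{2d+2}}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:partite}]
Let $n\geq5$. Keeping the first part of $[n]^{*(d+1)}$ and choosing five vertices in each other part gives $\binom n5^d$ copies of $[n]*[5]^{*d}$. Each pair of disjoint $d$-faces lies in $\binom{n-2}3^d$ of them. By Theorem~\ref{thm:partite},
\[\Cr_2([n]^{*(d+1)})\geq Z(n)\,4^d\left(\frac{n(n-1)}{20}\right)^d=\left(\frac1{4\cdot5^d}-o(1)\right)n^{2d+2}.\]
The complex has $(d+1)n^d$ faces of dimension $d-1$ and $n^{d+1}$ faces of dimension $d$. So the normalizing factor is $(d+1)^{d+1}/n^{2d+2}$, and the result follows.
\end{proof}

\end{document}
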